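\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[a4paper,hmarginratio={1:1}]{geometry}
\numberwithin{equation}{section}

\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Rh}{R_{\mathrm h}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lin}{lin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
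\newtheorem*{example}{Example}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\begin{document}

\title[Splitting of resonances and thresholds]{Splitting of multiple resonances and thresholds by a small Neumann window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A small Neumann window is opened in the Dirichlet wall of a waveguide governed by a second-order elliptic operator. To each resonance, of any multiplicity and at a branching point of any order, we attach a Newton polygon. It gives the non-zero leading term of every perturbed resonance. This holds for all windows if the resonance lies on the real axis or the waveguide is planar, and for almost all stretchings of any window otherwise. The exception is necessary: in each dimension $d\ge3$ we construct a simple resonance which a shrinking family of ellipsoids does not move.
\end{abstract}

\maketitle

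\section{Introduction}
Suppose that the Dirichlet condition on the wall of a $d$-dimensional waveguide is replaced by the Neumann condition on a window of size $\ell$ near a point $s_0$. We ask how far eigenvalues and resonances are displaced when $\ell$ is small. For the Laplacian in a strip, Exner and Vugalter \cite{EV} found that the lowest threshold emits an eigenvalue at a distance of order $\ell^4$. The constant is due to Popov \cite{Po}, cf.\ \cite{Ga2} for cylinders. Froehly \cite{Fr} treated general second-order operators. He obtained a term of order $\ell^d$ for a simple resonance, and a term of order $\ell^{2d}$ for a simple resonance at a threshold of branching order two without eigenfunctions. Both terms vanish if the conormal derivative of the resonance state vanishes at $s_0$.

More is known for the Laplacian on a bounded domain. We refer to \cite{Ga1,AFL} for $d=2$ and to \cite{FNO} for simple eigenvalues in higher dimensions. For a boundary which is flat near $s_0$, Abatangelo and Ognibene \cite{AO} determined the rates of all branches of a multiple eigenvalue from the vanishing orders of the eigenfunctions. Their method is variational and does not apply to resonances. Among related results we mention the classification of threshold resonances in \cite{Na}, regular perturbations of thresholds \cite{BZZ}, small particles near an exceptional resonance of a prescribed form \cite{ADFM}, and the complete expansion for a simple eigenvalue of a planar Helmholtz resonator \cite{YZ}.

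Here we remove the assumptions of \cite{Fr} on the multiplicity, on the branching order and on the absence of eigenfunctions, and we find the first \emph{non-zero} term of every branch. As in \cite{HW,Fr} we work with the Dirichlet-to-Neumann operator. It reduces the problem to a finite determinant, which we study by a Newton polygon. For matrices this is a classical device, which gives inequalities in general and equalities for generic perturbations, cf.\ \cite{MBO,ABG}. Our perturbation is not generic, and the main task is to decide whether the coefficients at the vertices of the polygon can vanish. We show that this happens exactly when a positive form degenerates on a certain space of complex polynomials. Self-adjointness excludes this on the real axis, and homogeneity excludes it for $d=2$. For non-real resonances and $d\ge3$ it occurs, but only for exceptional windows.

\section{Statement of the problem and results}
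We use the setting of \cite{Fr}. Let $d\ge2$ and let $\Omega\subseteq\RR\times\RR^{d-1}$ be a connected Lipschitz domain with coordinates $(y,z)$. It consists of a bounded part and an end $(y_0,\infty)\times G$, where $G$ is a bounded $C^{1,1}$-domain. The operator
$$Au=-\operatorname{div}(\mathbf a\nabla u)+au$$
has real Lipschitz coefficients, which for large $y$ are $C^{1,1}$-functions of $z$ alone. The matrix $\mathbf a$ is symmetric and uniformly positive, and $a\ge0$. Boundary and coefficients are smooth near a point $s_0\in\partial\Omega$. We write $\gamma_0$ for the trace and $\gamma_1$ for the outward conormal derivative. \emph{All pairings are bilinear}, and $\top$ denotes the transpose. Put
$$\mathfrak a_\omega[u,v]=\int_\Omega\mathbf a\nabla u\cdot\nabla v+(a-\omega^2)uv\dd x .$$
For $\Sigma\subseteq\partial\Omega$ let $A_\Sigma$ be the self-adjoint operator given by $\mathfrak a_0[u,\bar v]$ on the space of all $u\in H^1(\Omega)$ with $\gamma_0u=0$ outside $\overline\Sigma$. Let $R_\Sigma(\omega)=(A_\Sigma-\omega^2)^{-1}$ for $\omega$ in the upper half-plane $\HH_+$.

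\medskip\noindent\textbf{The windows.}
Fix a smooth chart $\kappa$ from a neighbourhood of $s_0$ in $\overline\Omega$ onto a half-ball in $\{(t,x_d):t\in\RR^{d-1},\ x_d\ge0\}$, with $\kappa(s_0)=0$ and $\kappa'\mathbf a\kappa'^\top=1$ at $s_0$. Let $\Sigma^*\subseteq\RR^{d-1}$ be any non-empty bounded open set. We consider windows $\Sigma_\ell$ with
\begin{equation}\label{eq:windows}
\kappa(\Sigma_\ell)=\ell\,\Sigma_\ell^*,\qquad\Sigma_\ell^*=\Theta_\ell(\Sigma^*),\qquad|\Theta_\ell(0)|+\operatorname{Lip}(\Theta_\ell-\mathrm{id})=\cO(\ell),
\end{equation}
where $\Theta_\ell:\RR^{d-1}\to\RR^{d-1}$. By Taylor's formula this includes the windows of \cite{Fr}, which shrink homothetically in an arbitrary smooth chart.

Let $X(\Sigma^*)$ be the space of $g\in H^{1/2}(\RR^{d-1})$ supported in $\overline{\Sigma^*}$. Let $\cQ_0:X(\Sigma^*)\to X(\Sigma^*)'$ be the isomorphism induced by the Fourier multiplier $\rho_0|\xi|$, where $\rho_0=\sqrt{\det\mathbf a(s_0)}$. The window will enter only through the form
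$$B(\varphi,\psi)=B_{\Sigma^*}(\varphi,\psi)=\scal{\cQ_0^{-1}\varphi}{\psi}$$
on polynomials in $t$, cf.\ the boundary torsional rigidity in \cite{AO}. It is real and symmetric, and $B(\varphi,\bar\varphi)>0$ for $\varphi\ne0$.

\medskip\noindent\textbf{The resonances.}
For $\beta>0$ let $\cH=e^{\beta y}H^1(\Omega)$ and $\cT=e^{-\beta y}L_2(\Omega)$. We take the following from \cite[Theorems 3.4, 3.5 and their proofs]{Fr}. The function $R_\varnothing:\cT\to\cH$ continues meromorphically from $\HH_+$ to a Riemann surface $\Psi_\beta$ which extends across the real axis. The thresholds are branching points of finite order, and we regard them as points of $\Psi_\beta$. In a local coordinate at any point the polar coefficients have finite rank. Nothing else about the end is needed. The continuation of $R_{\Sigma_\ell}$ follows from \eqref{eq:krein} below.

A resonance is a pole of the continued resolvent $R$. Its \emph{multiplicity} is the dimension of the space of principal parts of $R(\cdot)f(\cdot)$, where $f$ runs through the holomorphic germs. This is the polar multiplicity of \cite{GS}. Away from the branching points it is the usual rank of the residue.

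Fix a resonance $\lambda_0\ne0$ of $A_\varnothing$, of multiplicity $m$. Let $N\ge1$ be its branching order, so that $N=1$ at an ordinary point. We use the local coordinate $\zeta$ given by
$$\omega^2=\lambda_0^2-\zeta^N ,$$
and we write $R(\zeta)$ for $R_\varnothing$ and $\Pi(\zeta)$ for its principal part. Let $\cF\subseteq\cH$ be the finite-dimensional space spanned by the ranges of the coefficients of $\Pi$. By Lemma \ref{lem:fact},
\begin{equation}\label{eq:normal}
R(\zeta)=\sum_{j=1}^n\zeta^{-m_j}u_j(\zeta)\otimes u_j(\zeta)+\cO(1),\qquad m_j\ge1,\quad\sum_jm_j=m,
\end{equation}
with holomorphic $\cF$-valued functions $u_j$ whose values at $0$ are linearly independent. For $q\ge1$ put
$$\cE_q=\lin\{u_j(0):m_j\ge q\}.$$
This space does not depend on the choice of the $u_j$, since it consists of all existing limits $\lim_{\zeta\to0}\zeta^qR(\zeta)f(\zeta)$ with holomorphic $f$. The elements of $\cE_1$ are the resonance states.

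For $u\in\cF$ define the smooth function $\gamma u$ by $\gamma_1u\dd S=\gamma u(t)\dd t$. The \emph{order} of $u$ is the order of vanishing of $\gamma u$ at $t=0$. By Lemma \ref{lem:ucp} it has a finite maximum $L$ on $\cE_1\setminus\{0\}$.

\medskip\noindent\textbf{The polygon.}
Let $\cP$ be the space of polynomials of degree at most $L$, with the basis $(t^\alpha)_{|\alpha|\le L}$. We regard $B$ as a matrix in this basis. Let $\tau:\cF\to\cP$ send $u$ to the Taylor polynomial of $\gamma u$. Since $\Pi(\zeta)$ is a symmetric element of $\cF\otimes\cF$, we obtain a symmetric matrix
$$\cG(\zeta)=(\tau\otimes\tau)\Pi(\zeta),$$
whose entries are polynomials in $1/\zeta$ without constant term. For sets $I,I'$ of multi-indices with $|I|=|I'|$ we write
$$\det\cG_{II'}(\zeta)=\sum_qg^{(q)}_{II'}\zeta^{-q},\qquad w(I,I')=d|I|+\sum_{\alpha\in I}|\alpha|+\sum_{\alpha\in I'}|\alpha| .$$
The empty minor equals $1$. The largest $q$ which occurs is $m$, see Lemma \ref{lem:minors}. Let $\cN$ be the largest convex function on $[0,m]$ such that
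$$\cN(q)\le w(I,I')\qquad\text{whenever }g^{(q)}_{II'}\ne0 .$$
Its slopes $\sigma_j=\cN(j)-\cN(j-1)$ satisfy $0<\sigma_1\le\dots\le\sigma_m$ and do not depend on the window. The \emph{vertices} are $0$, $m$ and all $p$ with $\sigma_p<\sigma_{p+1}$. Finally let
\begin{equation}\label{eq:bq}
b_q=\sum_{w(I,I')=\cN(q)}(-1)^{|I|}\,g^{(q)}_{II'}\det B_{I'I},\qquad q=0,\dots,m .
\end{equation}

\begin{defi}
The set $\Sigma^*$ is \emph{non-degenerate} for $\lambda_0$ if $b_p\ne0$ at every vertex $p$. In this case, for consecutive vertices $p<p'$, we denote by $c_{p+1},\dots,c_{p'}$ the roots of the polynomial $\sum_{q=p}^{p'}b_qc^{p'-q}$. They are all non-zero.
\end{defi}

\noindent\textbf{1st Result (arbitrary resonances).}
\begin{theorem}\label{th:general}
For every small $\varepsilon>0$ there is $\ell_0>0$ such that for $\ell<\ell_0$ the disc $|\zeta|<\varepsilon$ contains exactly $m$ resonances $\zeta_1(\ell),\dots,\zeta_m(\ell)$ of $A_{\Sigma_\ell}$, counted with multiplicity.
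\begin{enumerate}
\item If they are ordered by decreasing modulus, then $\zeta_1\cdots\zeta_p=\cO(\ell^{\sigma_1+\dots+\sigma_p})$ for every $p$. If $p$ is a vertex with $b_p=0$, then $\cO$ may be replaced by $o$.
\item If $\Sigma^*$ is non-degenerate, then after relabelling $\zeta_j(\ell)=c_j\ell^{\sigma_j}(1+\cO(\ell^{1/m^2}))$. In the variable $\omega$ this reads
\begin{equation}\label{eq:main}
\lambda_j(\ell)=\lambda_0-\frac{c_j^N}{2\lambda_0}\,\ell^{N\sigma_j}\bigl(1+\cO(\ell^{1/m^2})\bigr),\qquad c_j\ne0 .
\end{equation}
\end{enumerate}
\end{theorem}

Thus non-degeneracy is necessary and sufficient for the rates $\ell^{\sigma_j}$. If $m=1$ and $\varphi$ is the lowest homogeneous Taylor term of $\gamma u_1(0)$, of degree $k$, the proof gives for every window
\begin{equation}\label{eq:simple}
\lambda(\ell)=\lambda_0-\frac{B(\varphi,\varphi)^N}{2\lambda_0}\,\ell^{N(d+2k)}+\cO(\ell^{N(d+2k)+1}).
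\end{equation}
Up to normalisation, the two main theorems of \cite{Fr} are contained in the cases $N=1$ and $N=2$ of this formula.

\medskip\noindent\textbf{2nd Result (the real axis).}
We say that $\lambda_0$ \emph{lies on the real axis} if it is a positive boundary point of the physical sheet $\HH_+$. Negative points reduce to these by complex conjugation. This covers isolated eigenvalues, embedded eigenvalues and all thresholds. Here the spectral theorem shows that $m_j\le N$ and that $\cE_N$ is the space of square integrable eigenfunctions.

Any two chains of subspaces of a finite-dimensional space have a common adapted basis. Hence $\cE_1$ has a basis $v_1,\dots,v_n$ such that, after relabelling the $m_j$,
\begin{equation}\label{eq:adapted}
\cE_q=\lin\{v_j:m_j\ge q\},\qquad\{u\in\cE_1\text{ of order}\ge k\}=\lin\{v_j:k_j\ge k\}
\end{equation}
for all $q$ and $k$, where $k_j$ is the order of $v_j$. The pairs $(m_j,k_j)$ are determined by the dimensions of the intersections of these spaces.

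\begin{theorem}\label{th:real}
Let $\lambda_0$ lie on the real axis. Then every $\Sigma^*$ is non-degenerate, and the slopes are the numbers $(d+2k_j)/m_j$, each repeated $m_j$ times. Thus each $v_j$ gives rise to $m_j$ resonances which satisfy \eqref{eq:main}, at a distance from $\lambda_0$ of exact order
$$\ell^{N(d+2k_j)/m_j}.$$
\end{theorem}

For $N=1$ these are the exponents found in \cite{AO} for bounded domains.

\begin{example}
Let $N=2$, $\dim\cE_1=2$ and $\cE_2=\CC v$. So the threshold carries one eigenfunction $v$ and one further state, and $m=3$. Suppose that $v$ has order $0$. Then two resonances lie at a distance of order $\ell^d$. The third lies at a distance of order $\ell^{2d+4L}$, and $L\ge1$ because $\dim\cE_1=2$. The eigenfunction therefore suppresses the rate $\ell^{2d}$ of \cite{Fr}.
\end{example}

\noindent\textbf{3rd Result (the remaining resonances).}
\begin{theorem}\label{th:complex}
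Let $\lambda_0$ and $\Sigma^*$ be arbitrary.
\begin{enumerate}
\item If $d=2$, then $\Sigma^*$ is non-degenerate.
\item If $d\ge3$, then $\diag(r)\Sigma^*$ is non-degenerate for all $r\in(0,\infty)^{d-1}$ outside the zero set of a non-trivial real-analytic function.
\end{enumerate}
\end{theorem}

The exceptional windows cannot be avoided, and for them no lower bound holds in general.

\begin{theorem}\label{th:counter}
For every $d\ge3$ there are $\Omega$, $A$, a simple non-real resonance $\lambda_0$ of $A_\varnothing$ and ellipsoids $\Sigma_\ell$ as in \eqref{eq:windows} such that $\lambda(\ell)=\lambda_0$ for all small $\ell$. The limit ellipsoid $\Sigma^*$ is degenerate: we have $\sigma_1=d+2$, whereas the homothetic windows $\ell\Sigma^*$ give $\lambda(\ell)=\lambda_0+\cO(\ell^{d+3})$.
\end{theorem}

\section{The polar part of the resolvent}
\subsection{Factorisations}
For $\omega\in\HH_+$ the form $\mathfrak a_\omega$ defines $R_\Sigma(\omega)$ as a symmetric operator $\cH'\to\cH$. Fix $\eta\in i\RR_+$ of large modulus. The Lax--Milgram lemma for the form conjugated by $e^{\beta y}$ shows that $R_\varnothing(\eta)$ maps $\cH'$ into $e^{-\beta y}H^1(\Omega)\subseteq\cT$. By the identity
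\begin{equation}\label{eq:resid}
R_\varnothing(\omega)=R_\varnothing(\eta)+(\omega^2-\eta^2)R_\varnothing(\omega)R_\varnothing(\eta)
\end{equation}
the continuation of $R_\varnothing$ also acts from $\cH'$ to $\cH$. It is symmetric and takes values in $\cH_0=\{u\in\cH:\gamma_0u=0\}$. As $\cT$ is dense in $\cH'$, multiplicities are not affected.

By a \emph{factorisation} we mean a representation
\begin{equation}\label{eq:fact}
R(\zeta)=\Rh(\zeta)+U(\zeta)J(\zeta)^{-1}U(\zeta)^\top
\end{equation}
near $\zeta=0$ with the following properties. The functions $\Rh$, $U:\CC^n\to\cF$ and $J=J^\top\in\CC^{n\times n}$ are holomorphic, $U$ is injective, $J(0)=0$ and $\det J\not\equiv0$. Then $\Rh$ is symmetric and takes values in $\cH_0$.

\begin{lemma}\label{lem:fact}
\begin{enumerate}
\item Let a function have the form \eqref{eq:fact} with holomorphic $\Rh,U,J$ and injective $U:\CC^n\to\cH$. Then its multiplicity at any point is the order of vanishing of $\det J$.
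\item There is a factorisation with $J=\diag(\zeta^{m_j})$.
\item The elements of $\cF$ are smooth up to the boundary near $s_0$. For every factorisation there is a holomorphic $Y:\CC^n\to\cF$ with $(A-\omega^2)U=YJ$. In particular $(A-\lambda_0^2)u=0$ for $u\in\cE_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map $U$ has a holomorphic left inverse, and $U^\top$ has a holomorphic right inverse. So the multiplicity is that of $J^{-1}$, and the Smith form of $J$ gives the claim.

(2) Regard $\Pi$ as a symmetric matrix of meromorphic germs. After a constant change of basis the maximal pole order is attained on the diagonal. We clear the corresponding row and column by a holomorphic congruence, and we repeat this as long as poles remain. Non-vanishing holomorphic factors have square roots and are absorbed into $U$.

(3) For $f\in\cT$ we have $(A-\lambda_0^2+\zeta^N)R(\zeta)f=f$ in the sense of distributions. Comparing polar coefficients gives $A\cF\subseteq\cF$. Since $\cF\subseteq\cH_0$, elliptic regularity gives smoothness. The same identity shows that $(A-\omega^2)UJ^{-1}U^\top f$ is holomorphic. As $U(0)^\top\cT=\CC^n$, the function $Y=(A-\omega^2)UJ^{-1}$ is holomorphic.
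\end{proof}

\begin{lemma}\label{lem:ucp}
The orders of the non-zero elements of $\cE_1$ are finite and bounded.
\end{lemma}
This follows from unique continuation, see the appendix. For any factorisation we have $U(0)\CC^n=\cE_1$. Hence $\tau U(0)$ is injective, and
\begin{equation}\label{eq:GH}
(\tau U)J^{-1}(\tau U)^\top=\cG+H
\end{equation}
with a holomorphic matrix $H$.

\begin{lemma}\label{lem:minors}
The maximal pole order of the minors of $\cG$ is $m$.
\end{lemma}
\begin{proof}
Let $V=\tau U$ and let $V_I$ consist of the rows in $I$. Then
$$\det J\cdot\det(-\cG_{II'})=\det\begin{pmatrix}J&V_{I'}^\top\\V_I&H_{II'}\end{pmatrix}$$
is holomorphic, so the pole order is at most $m$. If $|I|=n$ and $\det V_I(0)\ne0$, then $\det(\cG+H)_{II}=(\det V_I)^2/\det J$ has a pole of order $m$. This determinant is a combination of minors of $\cG$ with holomorphic coefficients.
\end{proof}

\subsection{Points on the real axis}
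Let $\lambda_0$ lie on the real axis. There is $\theta_0$ with $\theta_0^N=-i$ such that the ray $\zeta=\theta_0r$, $r>0$, belongs to the physical sheet. On this ray $\omega^2=\lambda_0^2+ir^N$, and
\begin{equation}\label{eq:herglotz}
\Im\scal{Rf}{\bar f}=r^N\|Rf\|_{L_2}^2\ge0,\qquad f\in\cT .
\end{equation}
This inequality alone fixes the structure of the pole, so that no information on the dispersion curves is required.

\begin{lemma}\label{lem:real}
There are a real-valued basis $v_1,\dots,v_n$ as in \eqref{eq:adapted} and a factorisation such that, as $r\to0$,
$$U(\theta_0r)e_j=v_j+\cO(r^{m_j/2}),\qquad r^{-(m_i+m_j)/2}J_{ij}(\theta_0r)\to J^0_{ij},$$
and all principal submatrices of $J^0$ are invertible.
\end{lemma}
\begin{proof}
All estimates refer to the ray. For meromorphic functions they then hold for all small $\zeta$.

\emph{Step 1.} Let $\nu(f)$ be the least integer $q\ge0$ for which \eqref{eq:herglotz} is $\cO(r^{-q})$. The sets $\cT_q=\{f:\nu(f)\le q\}$ are subspaces of $\cT$. They are invariant under conjugation and contain the annihilator of $\cF$. With $s=r^N$ we have
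$$|\partial_s\scal{Rf}{f'}|=|\scal{Rf}{Rf'}|=\cO\bigl(s^{-1}r^{-(\nu(f)+\nu(f'))/2}\bigr).$$
Integration gives
\begin{equation}\label{eq:offdiag}
\scal{\Pi f}{f'}=\cO\bigl(r^{-(\nu(f)+\nu(f'))/2}\bigr).
\end{equation}
For $\nu(f)=\nu(f')=0$ we use here that a meromorphic function of logarithmic growth is bounded.

For $q\ge1$ let $\cF_q$ be the annihilator of $\cT_{q-1}$ in $\cH$. These spaces lie in $\cF$, decrease with $q$, and are invariant under conjugation. Choose a real basis $(v_j)$ of $\cF_1$ which is adapted to this chain and to the chain given by the order. Thus $\cF_q=\lin\{v_j:\nu_j\ge q\}$, where we arrange $\nu_1\ge\nu_2\ge\dots\ge1$. Choose real $f_j\in\cT$ with $\scal{v_i}{f_j}=\delta_{ij}$. Since $\cT_{q-1}$ is the annihilator of $\cF_q$,
\begin{equation}\label{eq:dual}
\cT=\lin\{f_j\}\oplus\cT_0,\qquad\nu\Bigl(\sum x_jf_j\Bigr)=\max\{\nu_j:x_j\ne0\}\quad(x\neq0).
\end{equation}

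\emph{Step 2.} By \eqref{eq:offdiag} the limits $C_{ij}=\lim r^{(\nu_i+\nu_j)/2}\scal{\Pi f_i}{f_j}$ exist. We claim that $\Im C>0$. For real $x$ we have
$$x\cdot(\Im C)x=\lim_{r\to0}r^N\Bigl\|R(\theta_0r)\sum_jx_jr^{\nu_j/2}f_j\Bigr\|^2_{L_2}\ge0 .$$
The spectral theorem gives $\|R(\theta_0r/2)f\|\le2^N\|R(\theta_0r)f\|$. So the kernel of $\Im C$ is invariant under $\diag(2^{\nu_j/2})$. If it were non-trivial, it would contain some $x\ne0$ supported on the indices with $\nu_j=q$, for a single $q$. For $f=\sum x_jf_j$ the expression \eqref{eq:herglotz} would then be $o(r^{-q})$. It is a Laurent series in $r$, so $\nu(f)<q$, contrary to \eqref{eq:dual}. This proves the claim. It follows that $C$ is invertible and $\Im C^{-1}<0$. Hence all principal submatrices of $C$ and of $J^0=C^{-1}$ are invertible.

\emph{Step 3.} Define $J$ and $U$ by
$$(J^{-1})_{ij}=\scal{\Pi f_i}{f_j},\qquad Ue_j=\sum_iJ_{ij}\,\Pi f_i .$$
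Then $r^{-(\nu_i+\nu_j)/2}J_{ij}\to J^0_{ij}$, so $J$ is holomorphic and $J(0)=0$. We have $\scal{Ue_j}{f_i}=\delta_{ij}$, and \eqref{eq:offdiag} gives $\scal{Ue_j}{f}=\cO(r^{\nu_j/2})$ for $f\in\cT_0$. Since $\cF$ is finite-dimensional, $Ue_j=v_j+\cO(r^{\nu_j/2})$. The symmetric operator $\Pi-UJ^{-1}U^\top$ annihilates the $f_j$, and its matrix elements between vectors of $\cT_0$ are bounded. So it is holomorphic, and we have a factorisation.

It remains to identify $\nu_j$ and $\cF_q$. The leading principal minors of $C$ do not vanish. Gaussian elimination therefore gives $J^{-1}=\Lambda\Delta\Lambda^\top$, where $\Delta$ is diagonal with poles of exact orders $\nu_j$, and $\Lambda$ is unit lower triangular with $\Lambda_{ij}=\cO(r^{(\nu_j-\nu_i)/2})$. Thus $\Lambda$ is holomorphic, and $\Lambda_{ij}(0)=0$ unless $\nu_i=\nu_j$. Up to non-vanishing factors the columns of $U\Lambda$ are functions $u_j$ as in \eqref{eq:normal}. Hence $m_j=\nu_j$ and $\cE_q=\cF_q$.
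\end{proof}

\section{The Dirichlet-to-Neumann operator}
Let $X=X(\Sigma_\ell^*)$, with the norm $\scal{\cQ_0g}{\bar g}^{1/2}$. Let $Pg$ be the Poisson extension of $g$ to the half-space. Fix a cut-off function $\chi$ in the chart with $\chi=1$ near $0$. For small $\ell$ we define $E:X\to H^1(\Omega)$ in the chart by
$$Eg(x)=\ell^{1-d/2}\chi(x)(Pg)(x/\ell).$$
The form domain of $A_{\Sigma_\ell}$ is the direct sum of $H_0^1(\Omega)$ and $EX$. Define $S:X\to X'$ and $T:X\to\cH'$ by
$$\scal{Sg}{g'}=\mathfrak a_\omega[Eg,Eg'],\qquad\scal{Tg}{v}=\mathfrak a_\omega[Eg,v].$$
The scaled Poisson operator and the scaled Dirichlet-to-Neumann operator of the window are
$$K=E-R_\varnothing T,\qquad\cQ=S-T^\top R_\varnothing T .$$
Let $\omega\in\HH_+$. Then $\cQ$ is invertible, being the Schur complement of an invertible block in an invertible operator. Write $R_{\Sigma_\ell}f=v+Eg$ with $v\in H^1_0(\Omega)$. Testing with $H_0^1(\Omega)$ gives $v=R_\varnothing(f-Tg)$, and testing with $EX$ gives $\cQ g=K^\top f$. We obtain Krein's formula
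\begin{equation}\label{eq:krein}
R_{\Sigma_\ell}=R_\varnothing+K\cQ^{-1}K^\top .
\end{equation}
By \eqref{eq:resid} and Rellich's theorem, $\cQ(\omega)-\cQ(\eta)$ is compact on $\HH_+$, and hence on $\Psi_\beta$. The meromorphic Fredholm theorem \cite{GS} shows that \eqref{eq:krein} continues to $\Psi_\beta$.

The following estimates are proved in the appendix.

\begin{lemma}\label{lem:est}
Uniformly for bounded $\omega$ and for all open sets $\Sigma_\ell^*$ in a fixed ball we have
$$\|E\|_{X\to\cH}=\cO(1),\qquad\|S-\cQ_0\|=\cO(\ell),\qquad\|E\|_{X\to L_2}+\|T^\top\|_{\cH_0\to X'}=\cO(\ell^{1/2}).$$
Under the assumption \eqref{eq:windows} we have $B_{\Sigma_\ell^*}=B+\cO(\ell)$ on $\cP$.
\end{lemma}

Fix any factorisation and a small closed disc $|\zeta|\le\varepsilon$. Define $\Gamma:\cF\to X'$ and $\Phi:\CC^n\to X'$ by
$$\Gamma u=\ell^{d/2}(\gamma u)(\ell\,\cdot),\qquad\Phi(\zeta)=\Gamma U(\zeta).$$

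\begin{lemma}\label{lem:reduction}
There is a holomorphic function $\cQ_1(\zeta)=\cQ_0+\cO(\ell)$ such that for small $\ell$ the resonances of $A_{\Sigma_\ell}$ in the disc are, with multiplicity, the zeros of $\det J_\ell$, where
$$J_\ell=J-\Phi^\top\cQ_1^{-1}\Phi .$$
\end{lemma}
\begin{proof}
Green's formula and Lemma \ref{lem:fact}(3) give $T^\top U=\Phi+ZJ$, where
$$\scal{Ze_j}{g}=\int_\Omega(Ye_j)\,Eg\dd x .$$
We have $\Phi=\cO(\ell^{d/2})$ and $Z=\cO(\ell^{1/2})$. Inserting \eqref{eq:fact} into the definitions of $\cQ$ and $K$ we find
$$\cQ=\cQ_1-\Phi J^{-1}\Phi^\top,\qquad K=K_1-UJ^{-1}\Phi^\top$$
with the holomorphic functions
$$\cQ_1=S-T^\top\Rh T-\Phi Z^\top-Z\Phi^\top-ZJZ^\top,\qquad K_1=E-\Rh T-UZ^\top .$$
Since $\Rh$ maps into $\cH_0$, Lemma \ref{lem:est} gives $\Rh T=(T^\top\Rh)^\top=\cO(\ell^{1/2})$, and then $T^\top\Rh T=\cO(\ell)$. Thus $\cQ_1=\cQ_0+\cO(\ell)$ and $K_1=\cO(1)$.

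Now we invert the block matrix below by each of its two Schur complements. This turns \eqref{eq:krein} into
\begin{align*}
R_{\Sigma_\ell}&=\Rh+\begin{pmatrix}U&K_1\end{pmatrix}\begin{pmatrix}J&\Phi^\top\\\Phi&\cQ_1\end{pmatrix}^{-1}\begin{pmatrix}U^\top\\K_1^\top\end{pmatrix}\\
&=\Rh+K_1\cQ_1^{-1}K_1^\top+U_\ell J_\ell^{-1}U_\ell^\top ,
\end{align*}
where $U_\ell=U-K_1\cQ_1^{-1}\Phi=U+\cO(\ell^{d/2})$ is injective. The assertion follows from Lemma \ref{lem:fact}(1), also at $\zeta=0$.
\end{proof}

The next step makes the error relative, so that it does not hide the smallest branches. Let $D_\ell$ be the diagonal operator on $\cP$ with $D_\ell t^\alpha=\ell^{d/2+|\alpha|}t^\alpha$.

\begin{lemma}\label{lem:finite}
There is a holomorphic matrix $B_\ell(\zeta)=B+\cO(\ell)$ such that
$$F_\ell(\zeta)=\zeta^m\det\bigl(1-B_\ell(\zeta)D_\ell\cG(\zeta)D_\ell\bigr)$$
equals $\det J_\ell$ up to a holomorphic factor which is uniformly bounded and uniformly bounded away from zero.
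\end{lemma}
\begin{proof}
Let $\iota:\cP\to X'$ be the natural map and $V=\tau U$. Taylor's formula gives $\Phi=\iota D_\ell V+\Phi_1$ with $\Phi_1=\cO(\ell^{d/2+L+1})$. Let $V^+$ be a holomorphic left inverse of $V$. Then
$$\Phi=\iota_\ell D_\ell V,\qquad\iota_\ell=\iota+\Phi_1V^+D_\ell^{-1}=\iota+\cO(\ell).$$
So $B'_\ell=\iota_\ell^\top\cQ_1^{-1}\iota_\ell=B+\cO(\ell)$, and by \eqref{eq:GH}
$$\det J_\ell=\det J\cdot\det\bigl(1-B'_\ell D_\ell(\cG+H)D_\ell\bigr).$$
We factor out $1-B'_\ell D_\ell HD_\ell=1+\cO(\ell^d)$ and put $B_\ell=(1-B'_\ell D_\ell HD_\ell)^{-1}B'_\ell$.
\end{proof}

\section{The asymptotic formula}
\subsection{Proof of Theorem \ref{th:general}}
By the Cauchy--Binet formula,
\begin{equation}\label{eq:CB}
F_\ell(\zeta)=\sum_{I,I'}\sum_{q=0}^m(-1)^{|I|}g^{(q)}_{II'}\,\bigl(\det B_{I'I}+\cO(\ell)\bigr)\,\ell^{w(I,I')}\zeta^{m-q}.
\end{equation}
In particular $F_\ell=\zeta^m+\cO(\ell^d)$. By Rouch\'e's theorem it has $m$ zeros $\zeta_j(\ell)$ in the disc, and they tend to $0$. For $\sigma>0$ put
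$$h(\sigma)=\min_q\bigl(\cN(q)+(m-q)\sigma\bigr)=\sum_{j=1}^m\min(\sigma,\sigma_j).$$
From \eqref{eq:CB} we obtain, locally uniformly in $c\in\CC$,
\begin{equation}\label{eq:edge}
\ell^{-h(\sigma)}F_\ell(c\ell^\sigma)=\sum_qb_qc^{m-q}+\cO(\ell^\delta),\qquad\delta=\delta(\sigma)>0,
\end{equation}
where the sum runs over those $q$ at which the minimum is attained.

The quotient $F_\ell(\zeta)/\prod_j(\zeta-\zeta_j)$ tends to $1$ on $|\zeta|=\varepsilon$, and hence in the disc. Jensen's formula and \eqref{eq:edge} give
$$|\zeta_1\cdots\zeta_p|\,\ell^{(m-p)\sigma}\le\prod_j\max(\ell^\sigma,|\zeta_j|)\le2\max_{|\zeta|=\ell^\sigma}|F_\ell(\zeta)|=\cO(\ell^{h(\sigma)}).$$
Put $\sigma_{m+1}=\infty$. For $\sigma_p\le\sigma\le\sigma_{p+1}$ we have $h(\sigma)=\cN(p)+(m-p)\sigma$, which proves the first estimate in (1). If $p$ is a vertex with $b_p=0$, we take $\sigma_p<\sigma<\sigma_{p+1}$. Then the sum in \eqref{eq:edge} vanishes, and we gain a factor $\ell^\delta$.

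Now let $\Sigma^*$ be non-degenerate and let $\sigma$ be the slope between consecutive vertices $p<p'$. The weights $w(I,I')$ are integers and $\sigma$ has denominator at most $m$. So \eqref{eq:edge} holds with $\delta=1/m$. The non-zero roots of the limit polynomial are $c_{p+1},\dots,c_{p'}$, and their multiplicities are at most $m$. Rouch\'e's theorem yields $p'-p$ zeros $\ell^\sigma(c_j+\cO(\ell^{1/m^2}))$. The different slopes together account for all $m$ zeros. Finally, $\omega=\lambda_0-\zeta^N/(2\lambda_0)+\cO(\zeta^{2N})$ gives \eqref{eq:main}.

If $m=1$, then $L=k$ and $\cG=\zeta^{-1}\varphi\otimes\varphi$. Hence $F_\ell=\zeta-\ell^{d+2k}(B(\varphi,\varphi)+\cO(\ell))$, which gives \eqref{eq:simple}. \qed

\subsection{The coefficients at the vertices}
The sum \eqref{eq:bq} may have many terms. The following lemma tells us when they cancel. A subspace of $\cP$ is called \emph{graded} if it is spanned by homogeneous polynomials.

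\begin{lemma}\label{lem:vertex}
For each vertex $p\ge1$ there is a graded subspace $W\subseteq\cP$, independent of the window, such that $b_p\ne0$ if and only if the bilinear form $B$ is non-degenerate on $W$. If $\lambda_0$ lies on the real axis, then $\overline W=W$.
\end{lemma}
\begin{proof}
Fix $\sigma\in(\sigma_p,\sigma_{p+1})$ and $|\theta|=1$. Consider the symmetric matrices
$$M_\ell=D_\ell\,\cG(\theta\ell^\sigma)D_\ell$$
and their graphs $\cL_\ell=\{(\varphi,M_\ell\varphi)\}\subseteq\cP\oplus\cP$. Up to fixed signs the Pl\"ucker coordinates of $\cL_\ell$ are the minors of $M_\ell$ of all sizes. We multiply them by $\theta^p\ell^{p\sigma-\cN(p)}$. As $\ell\to0$, the coordinate $(I,I')$ then tends to $g^{(p)}_{II'}$ if $w(I,I')=\cN(p)$, and to $0$ otherwise. Since $p$ is a vertex, not all of these limits vanish. So $\cL_\ell$ converges in the Grassmannian to a space $\cL$ which does not depend on $\theta$.

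For $r>0$ the map $(\varphi,\psi)\mapsto(D_r^{-1}\varphi,D_r\psi)$ multiplies the coordinate $(I,I')$ by $r^{w(I,I')}$, up to a common factor. All non-zero coordinates of $\cL$ have the same weight, so $\cL$ is invariant. For $r>1$ the eigenvalues of this map are smaller than $1$ on the first summand and larger than $1$ on the second, and they separate the degrees. Therefore $\cL=W'\oplus W$ with graded spaces $W'$ and $W$.

Let $\varphi\cdot\psi$ denote the bilinear product of the coefficient vectors. The symmetry of $M_\ell$ means that $\varphi\cdot\psi'=\varphi'\cdot\psi$ for any two elements of $\cL_\ell$. This passes to $\cL$, and a count of dimensions gives $W'=W^\perp$.

The number $\det(1-BM_\ell)$ is the determinant of the map $(\varphi,\psi)\mapsto\varphi-B\psi$ on $\cL_\ell$. It is a linear function of the Pl\"ucker vector, and after the above normalisation it tends to $b_p$. Hence $b_p=0$ if and only if this map has a kernel in $\cL=W^\perp\oplus W$. This means that $B\psi\in W^\perp$ for some $\psi\in W\setminus\{0\}$, which is the first assertion.

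Now let $\lambda_0$ lie on the real axis and take $\theta=\theta_0$. The real and imaginary parts of the elements of $\cF$ span a finite-dimensional space. So there are real $f_\alpha\in\cT$ such that $\scal{u}{f_\alpha}$ is the coefficient of $t^\alpha$ in $\tau u$, for all $u\in\cF$. With $f=\sum\varphi_\alpha f_\alpha$ we have $\bar\varphi\cdot\cG\varphi=\scal{\Pi f}{\bar f}$. Since $R-\Pi$ is bounded, \eqref{eq:herglotz} gives
$$\Im(\bar\varphi\cdot M_\ell\varphi)\ge-C\ell^d|\varphi|^2 .$$
In the limit, $\Im(\bar\varphi\cdot\psi)\ge0$ for all $\varphi\in W^\perp$ and $\psi\in W$. We may multiply $\psi$ by any complex number, so $\bar\varphi\cdot\psi=0$. Thus $\bar\psi\in W^{\perp\perp}=W$.
\end{proof}

If $\overline W=W$, then $B$ is non-degenerate on $W$, because $B(\psi,\bar\psi)>0$ for $\psi\ne0$.

\subsection{Proof of Theorems \ref{th:real} and \ref{th:complex}}
\begin{proof}[Proof of Theorem \ref{th:real}]
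Non-degeneracy follows from Lemma \ref{lem:vertex}. To find the slopes we use the factorisation of Lemma \ref{lem:real} at the point $\zeta=\theta_0\ell^\sigma$. Here $\sigma$ shall differ from all $\sigma_j$ and from all $(d+2k_j)/m_j$. Put
$$\mathcal I=\{j:m_j\sigma<d+2k_j\},\qquad\varrho_j=\ell^{\min(m_j\sigma,\,d+2k_j)/2}.$$
Let $\varphi_j$ be the lowest homogeneous Taylor term of $\gamma v_j$. These polynomials are real, and they are linearly independent by \eqref{eq:adapted}. We have
$$\Phi e_j=\ell^{d/2+k_j}(\iota\varphi_j+\cO(\ell))+\cO(\ell^{d/2+m_j\sigma/2}).$$
Hence $\varrho_j^{-1}\Phi e_j=o(1)$ for $j\in\mathcal I$, and $\varrho_j^{-1}\Phi e_j=\iota\varphi_j+o(1)$ for $j\notin\mathcal I$. It follows that the matrix with entries $(J_\ell)_{ij}/(\varrho_i\varrho_j)$ tends to
$$(J^0_{ij})_{i,j\in\mathcal I}\oplus\bigl(-B(\varphi_i,\varphi_j)\bigr)_{i,j\notin\mathcal I},$$
which is invertible. So $\det J_\ell$ has the exact order $\prod_j\varrho_j^2$. By Lemma \ref{lem:finite}, \eqref{eq:edge} and non-degeneracy it also has the exact order $\ell^{h(\sigma)}$. Therefore
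$$\sum_{j=1}^m\min(\sigma,\sigma_j)=\sum_{j=1}^nm_j\min\Bigl(\sigma,\frac{d+2k_j}{m_j}\Bigr)$$
for all but finitely many $\sigma>0$. Comparing the jumps of the derivatives proves the theorem.
\end{proof}

Next we record how $B$ changes under a real invertible matrix $M$. Let $\cQ_M$ be the operator on $X(\Sigma^*)$ induced by the multiplier $\rho_0|M^{-\top}\xi|$. A change of variables gives
\begin{equation}\label{eq:stretch}
B_{M\Sigma^*}(\varphi,\psi)=|\det M|\,\scal{\cQ_M^{-1}(\varphi\circ M)}{\psi\circ M}.
\end{equation}
Locally the multiplier extends holomorphically in $M$, with a bound $C|\xi|$. So \eqref{eq:stretch} is real-analytic in $M$. We shall also use the inequality
\begin{equation}\label{eq:poincare}
\|g\|_{L_2}^2\le C\int|\xi_{d-1}|\,|\hat g(\xi)|^2\dd\xi
\end{equation}
for $g$ supported in a fixed ball. It holds because, by the Cauchy--Schwarz inequality in $t_{d-1}$, a thin slab $|\xi_{d-1}|\le c$ carries at most half of $\|\hat g\|^2_{L_2}$.

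\begin{proof}[Proof of Theorem \ref{th:complex}]
For $d=2$ every graded space is spanned by monomials. Thus $\overline W=W$, and (1) follows.

For (2) fix a vertex and its space $W$. The Gram determinant of $B_{M\Sigma^*}$ on $W$ is real-analytic in $M=\diag(r)$. We have to show that it does not vanish identically. Let
$$M=\diag(s^{n_1},\dots,s^{n_{d-1}}),\qquad n_i=(L+1)^i,\qquad s\to0 .$$
Composition with $M$ multiplies different monomials in $\cP$ by different powers of $s$. Choose a basis of $W$ whose elements have different dominant monomials. We see that $W\circ M$ converges to a space $W_0$ spanned by monomials. Moreover,
$$|\xi_{d-1}|\le s^{n_{d-1}}|M^{-1}\xi|\le|\xi| .$$
By \eqref{eq:poincare} the real forms $s^{-n_{d-1}}\scal{\cQ_M^{-1}\varphi}{\psi}$ on $\cP$ are therefore uniformly bounded, and they are bounded below by $B_{\Sigma^*}$. Along a sequence $s\to0$ they converge to a positive definite form, which is non-degenerate on $W_0$. So they are eventually non-degenerate on $W\circ M$. In view of \eqref{eq:stretch} this is our claim. The product of the Gram determinants over all vertices is the required function.
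\end{proof}

\subsection{Proof of Theorem \ref{th:counter}}
We need a resonance state whose conormal derivative starts with a polynomial close to $t_1+it_2$. Let $e^0=(1,i,0,\dots,0)\in\CC^{d-1}$.

\begin{lemma}\label{lem:vortex}
Let $d\ge3$ and let $\mathcal U$ be a neighbourhood of $e^0$. There are a ball $G$ centred at $0$ and an operator $A=-\Delta+a$ on $\Omega=(0,\infty)\times G$ with a simple non-real resonance which has the following property. For $s_0=0$ and $\kappa(y,z)=(z,y)$, a resonance state satisfies $\gamma u(t)=e\cdot t+\cO(|t|^2)$ with $e\in\mathcal U$.
\end{lemma}
\begin{proof}
The Jost function of the Dirichlet half-line with the potential $\delta(y-1)$ is $1+(e^{2ik}-1)/(2ik)$. Its zeros are the non-zero solutions of $e^{2ik}=1-2ik$. There are infinitely many by Hadamard's factorisation theorem. They are simple, since a double zero would require both $e^{2ik}=-1$ and $2ik=2$. They satisfy $\Im k=-\frac12\ln|1-2ik|$ and are symmetric under $k\mapsto-\bar k$. So there is one with $\Re k>-\Im k>0$.

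If the potential is mollified, the Volterra equation shows that the Jost functions converge locally uniformly. Hence some $0\le a_0\in C_c^\infty(0,\infty)$ has a simple zero $k_0$ in the same sector. Near $k_0$ the half-line resolvent equals $f\otimes f/(k_0^2-k^2)+\cO(1)$. Here $f(0)=0\ne f'(0)$, and $f$ is a non-zero multiple of $e^{ik_0y}$ for large $y$.

Let $\mu_1<\mu_2<\mu_3$ be the lowest distinct Dirichlet eigenvalues of $1-\Delta$ on the ball $G$. The eigenspace of $\mu_2$ has an orthonormal basis $z_i\psi(|z|)$, $i=1,\dots,d-1$, with real $\psi$ and $\psi(0)\ne0$. Choose the radius so small that $\Re k_0^2<\mu_3-\mu_2$, and such that no square root of $k_0^2+\mu_2-\mu_1$ is a zero of the Jost function. For large $\beta$ we continue the resolvent of $-\Delta+1+a_0(y)$ in the variable $\omega^2$ through the interval $(\mu_2,\mu_3)$ to the point $\mu_2+k_0^2$. The first transversal mode has no pole there, and the modes above $\mu_2$ stay on their physical sheets. Thus
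$$R=\Rh+\zeta^{-1}UU^\top,\qquad Ue_i=u_i=f(y)z_i\psi(|z|).$$

Let $V\in C_c^\infty(\Omega)$ be real and even in $z$. The function $f^2$ takes every argument, and the matrices $z\otimes z$ span the real symmetric matrices. So every complex symmetric matrix is of the form $U^\top VU=(\int Vu_iu_j)$. Choose $e'$ in the interior of $\mathcal U$ with $e'\cdot e'\ne0$, and choose $V$ with $U^\top VU=e'\otimes e'$. For small $s>0$ let $a=1+a_0+sV\ge0$. The resolvent identity shows that the new resolvent is
$$(1+s\Rh V)^{-1}\Rh+U_s\bigl(\zeta+sU^\top VU_s\bigr)^{-1}U_s^\top,\qquad U_s=(1+s\Rh V)^{-1}U .$$
By Lemma \ref{lem:fact}(1) and Rouch\'e's theorem it has a simple resonance at $\zeta=-s(e'\cdot e'+o(1))$. This resonance is non-real and has a state $u=Ue'+o(1)$. By elliptic regularity the convergence holds with all derivatives near $s_0$. The resonance is simple and $a$ is even in $z$, so $u$ is even or odd in $z$. It is odd, because $Ue'$ is. Hence $\gamma u(0)=0$, and the gradient of $\gamma u$ at $0$ tends to $-f'(0)\psi(0)e'$. A multiple of $u$ has the required form.
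\end{proof}

\begin{proof}[Proof of Theorem \ref{th:counter}]
Let $\mathbb B$ be the unit ball of $\RR^{d-1}$. For $\vartheta\in\RR^2$ put
$$M(\vartheta)=\exp\begin{pmatrix}\vartheta_1&\vartheta_2\\\vartheta_2&-\vartheta_1\end{pmatrix}\oplus1_{d-3},\qquad b(e,\vartheta)=B_{M(\vartheta)\mathbb B}(e\cdot t,e\cdot t).$$
By \eqref{eq:stretch} the function $b$ is smooth. Let $\phi(s)=B_{M(s,0)\mathbb B}(t_1,t_1)$. For $s\ge0$ we have $\cQ_{M(s,0)}\le\exp(s)\cQ_0$, so \eqref{eq:stretch} gives $\phi(s)\ge\exp(s)\phi(0)$. Hence $\phi'(0)>0$. By symmetry, $b(e^0,(s,0))=\phi(s)-\phi(-s)$. Rotating the window in the $(t_1,t_2)$-plane by an angle $\alpha$ multiplies both $\vartheta_1+i\vartheta_2$ and $b(e^0,\vartheta)$ by $\exp(2i\alpha)$. Therefore
$$b(e^0,\vartheta)=2\phi'(0)(\vartheta_1+i\vartheta_2)+\cO(|\vartheta|^2).$$
By the implicit function theorem there is a neighbourhood $\mathcal U$ of $e^0$ such that for $e\in\mathcal U$ the map $b(e,\cdot):\RR^2\to\CC$ has a zero $\vartheta^0$ with invertible differential.

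Take the operator, the resonance $\lambda_0$ and the vector $e$ from Lemma \ref{lem:vortex}, and let $\Sigma^*=M(\vartheta^0)\mathbb B$. Then $m=N=k=1$ and $B(\varphi,\varphi)=0$. The assertion on the windows $\ell\Sigma^*$ follows from \eqref{eq:simple}.

Next we apply Lemma \ref{lem:reduction} to $\Sigma_\ell^*=M(\vartheta)\mathbb B$, for $\vartheta$ near $\vartheta^0$. Its proof uses only the estimates of Lemma \ref{lem:est} which are uniform in the window. Since $J(0)=0$, the point $\lambda_0$ is a resonance of the perturbed operator if and only if $\Phi^\top\cQ_1^{-1}\Phi$ vanishes at $\zeta=0$. Up to a non-zero constant this number is $\ell^{d+2}b^\ell(\vartheta)$, where
$$b^\ell(\vartheta)=b(e,\vartheta)+\cO(\ell)\qquad\text{uniformly in }\vartheta .$$

We check that $b^\ell$ is continuous for fixed $\ell$. The definitions of $\cQ_1$ and $\Phi$ do not involve the window. So they are restrictions of a coercive form and of a functional on the space $X$ of one larger ball. Let $\vartheta^{(i)}\to\vartheta$, and let $g_i=\cQ_1^{-1}\Phi$ be the corresponding solutions. They are bounded, and every weak limit point is supported in $M(\vartheta)\overline{\mathbb B}$. Each test function $g'$ supported there is the strong limit of the admissible functions $g'\circ M(\vartheta)M(\vartheta^{(i)})^{-1}$. So every limit point solves the equation for $\vartheta$. By uniqueness, $g_i$ converges weakly to that solution, and $\Phi^\top g_i$ converges as required.

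For large $C$ and small $\ell$ the continuous map
$$\vartheta\mapsto\vartheta-\bigl(\partial_\vartheta b(e,\vartheta^0)\bigr)^{-1}b^\ell(\vartheta)$$
sends the disc $|\vartheta-\vartheta^0|\le C\ell$ into itself. By Brouwer's theorem $b^\ell$ has a zero $\vartheta^\ell$ in this disc. The windows $\ell M(\vartheta^\ell)\mathbb B$ satisfy \eqref{eq:windows} with $\Theta_\ell=M(\vartheta^\ell)M(\vartheta^0)^{-1}$. For them the unique resonance near $\lambda_0$ is $\lambda_0$ itself.
\end{proof}

\begin{remark}
Our results concern the first term of $\lambda_j(\ell)-\lambda_0$. If this term is real, as it is for an embedded eigenvalue away from the thresholds, they give only an upper bound for the width of the resonance.
\end{remark}

\section{Appendix}
\subsection{Proof of Lemma \ref{lem:ucp}}
We use the strong unique continuation theorem, see \cite{AKS} and \cite[Theorem 17.2.6]{Ho}. Let $(a_{ij})$ be real, symmetric, positive definite and locally Lipschitz on a connected open set. If $u\in H^2_{\mathrm{loc}}$ satisfies $|\sum a_{ij}\partial_i\partial_ju|\le C(|u|+|\nabla u|)$ locally and vanishes to infinite order at one point, then $u=0$.

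Let $u\in\cE_1$ have infinite order. In boundary normal coordinates for the metric $\mathbf a^{-1}$ the principal part of $-A$ is $\partial_d^2+\sum_{i,j<d}g^{ij}\partial_i\partial_j$. We have $u(t,0)=0$, and $\partial_du(t,0)$ vanishes to infinite order at $t=0$. The equation $(A-\lambda_0^2)u=0$ shows inductively that the same is true for all $\partial_d^ku(t,0)$. So $u$ vanishes to infinite order at $s_0$.

Extend $u$ as an odd function and $g^{ij}$ as even functions of $x_d$. Then $u\in C^{1,1}$, the coefficients are Lipschitz, and the differential inequality holds. Hence $u=0$ near $s_0$, and a second application of the theorem gives $u=0$ in $\Omega$. The subspaces of $\cE_1$ of order at least $k$ thus decrease to $\{0\}$. As $\dim\cE_1<\infty$, they are trivial for large $k$. \qed

\subsection{Proof of Lemma \ref{lem:est}}
Let $g$ have norm at most $1$ and support in $\{|t|\le r_0\}$. By \eqref{eq:poincare} its $L_2$-norm is bounded. So $Pg$ is bounded in $H^1$ on $\{|x|\le2r_0\}$. For $|x|\ge2r_0$ the Poisson kernel gives $|Pg|+|x||\nabla Pg|\le C|x|^{1-d}$. For $g_\ell(x)=\ell^{1-d/2}(Pg)(x/\ell)$ we obtain
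\begin{equation}\label{eq:weights}
\int_{x_d>0}|x||\nabla g_\ell|^2\dd x\le C\ell,\qquad\int_{\operatorname{supp}\chi}|g_\ell|^2+|x|^2|\nabla g_\ell|^2\dd x\le C\ell^2|\ln\ell|\le C\ell .
\end{equation}
Moreover, $\rho_0\int\nabla g_\ell\cdot\nabla g'_\ell\dd x=\scal{\cQ_0g}{g'}$. This proves the two bounds for $E$.

In the chart the principal part of $\mathfrak a_\omega$ has a smooth coefficient matrix $\mathbf b$ with $\mathbf b(0)=\rho_0\cdot1$. On the half-space we have $\chi^2\mathbf b-\rho_0=\cO(|x|)$ and $\nabla\chi=\cO(|x|)$. So \eqref{eq:weights} gives $S=\cQ_0+\cO(\ell)$. For $v\in\cH_0$ we find in the same way
$$\mathfrak a_\omega[Eg,v]=\rho_0\int\nabla g_\ell\cdot\nabla(\chi v)\dd x+\cO(\ell^{1/2})\|v\|_{\cH}.$$
The integral vanishes, since $g_\ell$ is harmonic and $\chi v$ has zero trace. This is the bound for $T^\top$.

Finally, for a real polynomial $\varphi$ we have
$$B_{\Sigma^*}(\varphi,\varphi)=\sup_g\frac{\scal{\varphi}{g}^2}{\scal{\cQ_0g}{g}},\qquad\scal{\cQ_0g}{g}=c_d\,\rho_0\iint\frac{(g(t)-g(t'))^2}{|t-t'|^d}\dd t\dd t',$$
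where $g$ runs through the real non-zero elements of $X(\Sigma^*)$. The map $g\mapsto g\circ\Theta_\ell^{-1}$ is a bijection onto $X(\Sigma_\ell^*)$. By \eqref{eq:windows} it changes $\scal{\cQ_0g}{g}$ by a factor $1+\cO(\ell)$, and it changes $\scal{\varphi}{g}$ by $\cO(\ell)\|g\|_{L_2}$. Polarisation gives $B_{\Sigma_\ell^*}=B+\cO(\ell)$. \qed

\end{document}
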